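\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,mdframed,float}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\bids}{{\bf b}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\tmu}{\widetilde{\mu}}
\newcommand{\tu}{\widetilde{u}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\SW}{{\sf SW}}

\title{How Much Welfare Can a Transaction Fee Mechanism\\ Achieve Without Cryptography?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chung and Shi (SODA'23) proved that when blocks are finite, no non-trivial transaction fee mechanism is incentive compatible both for users and for miner-user coalitions. Shi, Chung, and Wu (ITCS'23) asked what changes if a deviation may gain up to $\eps$. For block size $k$, values at most $M$, and one colluding user, they gave a mechanism with social welfare $\Theta(k^2\eps)$ and an upper bound of $O(k^3\eps\log(M/\eps))$. They left the gap open.

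We close this gap. The optimal social welfare is $\Theta(k^3\eps\log(1+M/(k^2\eps)))$ when $M\geq k^2\eps$, and $\Theta(kM)$ otherwise. Randomness is necessary, since deterministic mechanisms have welfare $O(k^2\eps)$. More generally, we determine both the optimal welfare and the optimal miner revenue, up to absolute constants, for every $k$, $M$, $\eps$, and every number $c$ of colluding users. Apart from the logarithm, the welfare for large $M$ is $(k+k^3/c^3)\,\eps$. One explicit mechanism attains all of these bounds. It is strictly incentive compatible for the miner, while our upper bounds do not assume miner incentive compatibility at all.
\end{abstract}

\section{Introduction}

A transaction fee mechanism (TFM) sells the $k$ slots of a block to the users of a blockchain. The sale is run by a miner who can censor bids, invent bids, and make binding deals with bidders. Following Roughgarden~\cite{Rou21} and Chung and Shi~\cite{CS23}, one would like honest behavior to be optimal for three kinds of players:
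\begin{itemize}[leftmargin=5mm,itemsep=1pt]
\item a single user ({\it user incentive compatibility}, UIC);
\item the miner ({\it miner incentive compatibility}, MIC);
\item the miner together with up to $c$ users ({\it side-contract-proofness}, SCP).
\end{itemize}
For finite $k$, a mechanism that satisfies UIC and SCP never confirms a transaction, even if $c=1$~\cite{CS23}.

Shi, Chung, and Wu~\cite{SCW23} studied two ways around this impossibility. One is to run the mechanism inside a multi-party computation. The other is to stay in the {\it plain model}, where a single miner builds the block, and to tolerate deviations that gain at most $\eps$. For the second approach, with $c=1$ and values in $[0,M]$, they gave two results.\footnote{Numbered statements of~\cite{SCW23} refer to its full version, arXiv:2209.14462.}
\begin{enumerate}[leftmargin=6mm,itemsep=1pt]
\item {\it A scalability barrier} (Theorems 1.3 and 4.1). Under $\eps$-UIC, $\eps$-MIC, and $\eps$-SCP, the miner revenue is $O(k^2\eps\log(1+M/\eps)+k\eps)$ and the social welfare is $O(k^3\eps\log(1+M/\eps)+k^2\eps)$.
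\item {\it The staircase mechanism} (Appendix B). This deterministic mechanism has the three properties. If $M\geq k\eps$, its social welfare is $\Theta(k^2\eps)$ on the best value vector.
\end{enumerate}
They posed the gap between the two as an open problem, and to our knowledge neither side has been improved since. In particular, it was not known whether the optimal welfare grows with $M$ at all once $M$ is large, or how it depends on $c$. We therefore ask:
\begin{itemize}[leftmargin=5mm]
\item[] {\it What are the largest social welfare and miner revenue that an approximately incentive compatible TFM can reach in the plain model?}
\end{itemize}

\subsection{Our Results and Contributions}

We answer the question for all values of the parameters. Throughout the paper, let
\begin{equation}\label{eq:NL}
N=1+\min\left\{\frac{k}{c^{3/2}},\ \sqrt{\frac{M}{\eps}}\right\},
\qquad
L=\ln\left(1+\frac{M}{N^2\eps}\right).
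\end{equation}
All constants hidden by asymptotic notation are absolute.

\begin{theorem}[Optimal welfare and revenue]\label{thm:main}
Let $k,c\geq1$ be integers, let $M,\eps>0$, and let true values lie in $[0,M]$.
\begin{enumerate}[leftmargin=6mm,itemsep=1pt]
\item Consider any (possibly randomized) TFM in the plain model with block size $k$ that satisfies $\eps$-UIC, and $\eps$-SCP against $c$ users. On every value vector, its expected social welfare is $O(kN^2\eps L)$ and its expected miner revenue is $O(kN\eps L)$.
\item There is a TFM in the plain model with block size $k$ that satisfies $\eps$-UIC, strict MIC, and $\eps$-SCP against $c$ users, and that has, on one and the same value vector, expected social welfare at least $kN^2\eps L/32$ and expected miner revenue at least $kN\eps L/16$.
\end{enumerate}
\end{theorem}

As in the open problem of~\cite{SCW23}, a mechanism is measured here by its best value vector. We do not claim that one mechanism is optimal on every vector.

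\paragraph{One colluding user.}
Setting $c=1$ resolves the open problem.

\begin{corollary}\label{cor:c1}
For $c=1$, the optimal social welfare is $\Theta(kM)$ if $M\leq k^2\eps$. If $M\geq k^2\eps$, the optimal social welfare and miner revenue are, respectively,
\[
\Theta\left(k^3\eps\log\left(1+\frac{M}{k^2\eps}\right)\right)
\qquad\text{and}\qquad
\Theta\left(k^2\eps\log\left(1+\frac{M}{k^2\eps}\right)\right).
\]
\end{corollary}

So the staircase mechanism can be beaten by a factor of $k$ times a logarithm. We also show that no deterministic mechanism beats it by more than a constant factor (Theorem~\ref{thm:det}). Put differently, welfare $\Omega(kM)$ needs a slack of order $M/k$ without randomness, but only of order $M/k^2$ with it.

\paragraph{Larger coalitions.}
For large $M$, and apart from the logarithm, the optimal welfare falls as $c^{-3}$ until $c$ reaches $k^{2/3}$. Beyond that point, resisting larger coalitions costs only a constant factor. Table~\ref{tab:results} summarizes the bounds.

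\begin{table}[H]
\caption{Optimal social welfare in the plain model when $M\geq 2k^2\eps$.}\label{tab:results}
\centering\small
\begin{tabular}{lccc}
\toprule
& mechanism in \cite{SCW23} & limit in \cite{SCW23} & this paper\\
\midrule
$c=1$, deterministic & $k^2\eps$ & $k^3\eps\log\frac M\eps$ & $\Theta(k^2\eps)$\\[3pt]
$c=1$ & $k^2\eps$ & $k^3\eps\log\frac M\eps$ & $\Theta\big(k^3\eps\log\frac{M}{k^2\eps}\big)$\\[3pt]
$2\leq c\leq k^{2/3}$ & -- & $k^3\eps\log\frac M\eps$ & $\Theta\big(\frac{k^3}{c^3}\eps\log\frac{c^3M}{k^2\eps}\big)$\\[3pt]
$c>k^{2/3}$ & -- & $k^3\eps\log\frac M\eps$ & $\Theta\big(k\eps\log\frac{M}{\eps}\big)$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{The mechanism.}
We call our mechanism the {\it ladder auction}. The miner includes the top $k$ bids. Suppose that $c=1$ and $M$ is large. A bid $b\geq M/2$ that has $j$ slots below it is confirmed with probability of order
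\[
\frac{(1+j)^2\,\eps}{M-b+k^2\eps}.
\]
A bid of $M$ with $j$ empty slots below it earns its owner about $j^2\eps L$, and it earns the miner about $(1+j)\eps L$. The second amount is the discrete derivative of the first. Thus, when the miner censors a bid to help a friend, the lost revenue cancels the friend's gain. A friend can also overbid to raise the revenue. However, the revenue it adds is of first order in the overbid and its own loss is of second order, so the net gain is $O(\eps)$. The denominator makes this trade-off the same at every scale of $M-b$, which is where the logarithm comes from.

\subsection{Additional Related Work}

\paragraph{Transaction fee mechanisms.}
The finite-block impossibility has been extended to weaker notions of collusion-resilience~\cite{CRS24,GY24}. Other works obtain positive results by changing the model or the requirements. They use Bayesian notions~\cite{CSZZ22}, multi-party computation with a guaranteed number of honest users~\cite{WSC24}, restricted side contracts~\cite{FGR24}, or different desiderata~\cite{GTW24,ZPW26}. We keep the plain model and the ex post notions of~\cite{SCW23}. In single-buyer auctions, Balseiro, Besbes, and Castro~\cite{BBC21} showed that randomization is needed to make the most of an $\eps$ slack. Our separation has the same flavor.

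\paragraph{Ideas from earlier work.}
Our upper bound builds on the arguments of~\cite{CS23,SCW23}. From them we take the ideas of lowering bids one at a time, of crowding out a user with copies of its bid, and of summing an approximate payment sandwich over a grid of bids. Our use of two nested coalitions follows Goldberg and Hartline~\cite{GH05} and Lemma 5.2 of~\cite{SCW23}, which treat strict incentive compatibility. In the ladder auction, offsetting a user's loss by the miner's gain comes from the staircase mechanism, and confirming bids with a gradually rising probability comes from the proportional auction, both in~\cite{SCW23}. The payments combine a first-price term with Myerson's payment~\cite{Mye81} for a position auction~\cite{EOS07,Var07}. All proofs below are self-contained.

\section{Model and Definitions}

We use the plain model of~\cite{SCW23}. Each user has one transaction, with a true value in $[0,M]$. The number of users is arbitrary.

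\paragraph{Mechanisms.}
A TFM consists of four possibly randomized rules. The miner runs the {\it inclusion rule}, which picks a {\it block} of at most $k$ bids. The blockchain then applies the {\it confirmation}, {\it payment}, and {\it miner revenue} rules to the block, using coins that no player controls. An unconfirmed bid pays nothing, and a confirmed bid pays between zero and its amount. The miner revenue lies between zero and the total payment, and the remainder is burnt.

As in~\cite{SCW23,CRS24}, mechanisms are {\it weakly symmetric}. A bid may carry a label, such as an identity or a timestamp. The rules sort their input by amount, and may use labels to break ties. After that, they depend only on the sorted amounts.

\paragraph{Strategies and utility.}
An honest user submits one bid, equal to its value. An honest miner follows the inclusion rule and submits nothing. A strategic user may bid any amount or abstain, and may add fake bids, whose value is zero. A strategic miner may add fake bids and include any set of at most $k$ bids. A coalition may combine these moves, and all strategic players see the other bids before they act.

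A player's utility is the value of its confirmed transaction, if any, plus its revenue, minus the payments of all its bids. A coalition's utility is the sum over its members. The {\it social welfare} is the total utility of the miner and all users.

\begin{definition}[Approximate incentive compatibility]
A TFM is {\it $\eps$-incentive compatible} for a set of players if, for all true values of its users and all bids of the other users, no strategy raises the set's expected utility by more than $\eps$ over honest behavior. The TFM satisfies
\begin{itemize}[leftmargin=5mm,itemsep=1pt]
\item {\it $\eps$-UIC} if this holds for each single user, when the miner is honest;
\item {\it $\eps$-MIC} if this holds for the miner;
\item {\it $\eps$-SCP against $c$ users} if this holds for the miner together with any set of at least one and at most $c$ users.
\end{itemize}
We say {\it strict} when $\eps=0$.
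\end{definition}

\section{Bounds on Social Welfare and Miner Revenue}\label{sec:upper}

In this section we prove the first part of Theorem~\ref{thm:main}. Fix a TFM that satisfies $\eps$-UIC, and $\eps$-SCP against $c\geq1$ users. We only consider bids in $[0,M]$. Write $\ell(y)=\ln(e+y)$, so that $\ell\geq1$ on $[0,\infty)$.

\subsection{Proof Roadmap}

Let $W$ be the largest welfare and $R$ the largest revenue of the mechanism. We bound each in terms of the other.

The main tool is a trade-off with a free parameter $\nu\geq1$. When a user lowers its bid to zero, the revenue changes by at most a $1/\nu$ fraction of that user's utility, plus $\nu\eps$ times a logarithm. Lowering all bids in turn bounds $R$ by about $W/\nu+k\nu\eps$, ignoring the logarithm. For $c=1$, a crowding argument gives $W\leq k(R+\eps)$, and the choice $\nu=4k$ closes the loop.

For larger $c$, we split the block into groups of about $c/2$ users. The same trade-off limits the influence of one group on the utility of another. This shows that $W$ is at most about $4R+(k/c)^3\eps$, and now a constant $\nu$ closes the loop.

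\subsection{Basic Inequalities}

\paragraph{Notation.}
The welfare and the revenue do not depend on how ties are broken. We therefore define all quantities for the version of the mechanism that breaks ties uniformly at random. A {\it world} is a vector $\bids$ of true values. Under honest behavior, $x_i(\bids)$ is user $i$'s confirmation probability, $u_i(\bids)$ is its expected utility, $\mu(\bids)$ is the expected revenue, and $\SW(\bids)$ is the expected welfare. For a set $C$ of users, let
\[
u_C=\sum_{i\in C}u_i,\qquad G_C=\mu+u_C .
\]
For a block $B$ of truthful bids, $\tu_i(B)$, $\tmu(B)$, and $\tG_C(B)$ denote the same quantities given that the block is $B$. Here $\tu_i(B)=0$ if $i$ is not in $B$. Thus $G_C(\bids)=\E[\tG_C(B)]$, where $B$ is the honest block. All these quantities are non-negative, and a user with value zero has utility zero. Finally, let
\[
W=\sup_{\bids}\SW(\bids),\qquad R=\sup_B\tmu(B).
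\]
Both are at most $kM$, and $\mu(\bids)\leq R$ in every world.

\begin{lemma}\label{lem:basic}
Let $C$ be a set of users with $1\leq|C|\leq c$.
\begin{enumerate}[leftmargin=9mm,itemsep=1pt]
\item[{\rm (U)}] If $\bids'$ and $\bids$ differ only at $i$, then $u_i(\bids')\geq u_i(\bids)+x_i(\bids)(b_i'-b_i)-\eps$.
\item[{\rm (S)}] If $\bids'$ and $\bids$ differ only on $C$, then $G_C(\bids')\geq G_C(\bids)+\sum_{i\in C}x_i(\bids)(b'_i-b_i)-\eps$.
\item[{\rm (B)}] If the block $B$ consists of bids of $\bids$ and additional zero bids, then $G_C(\bids)\geq\tG_C(B)-\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
First fix a label for each user and consider the original mechanism. Then (U) is $\eps$-UIC for a user with value $b_i'$ who bids $b_i$. Similarly, (S) is $\eps$-SCP for users with values $\bids'_C$ who bid $\bids_C$. Inequality (B) is $\eps$-SCP for the strategy in which $C$ bids truthfully and the miner builds $B$, injecting the zero bids at no cost.

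Now hand the same labels to the users in a uniformly random order, and average each inequality. Users with equal bids become exchangeable, both in the input and within a given block. By weak symmetry, the total confirmation probability and the total payment of a class of equal bids do not depend on the labels. Hence each user receives the mean outcome of its class, as it does under random tie-breaking. Injected bids share a class only with zero bids, whose owners have utility zero.
\end{proof}

Applying (B) to a single user with value zero gives the following. {\it If $\bids$ contains a zero bid, then $\mu(\bids)\geq\tmu(B)-\eps$ for every block $B$ made of bids of $\bids$.} This is how we avoid assuming MIC.

\subsection{The Influence of a Bid on the Other Players}

Call $X:[0,1]\to[0,\Lambda]$ an {\it $\eps$-subgradient} of $f:[0,1]\to\mathbb R$ if
\[
f(\theta')\geq f(\theta)+X(\theta)(\theta'-\theta)-\eps\qquad\text{for all }\theta,\theta'\in[0,1].
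\]
Neither $f$ nor $X$ has to be monotone or continuous.

\begin{lemma}\label{lem:slope}
Let $\Lambda>0$, and let $X:[0,1]\to[0,\Lambda]$ be an $\eps$-subgradient of both $g$ and $h$. Put $F=h-g$. For every real $\nu\geq1$,
\[
|F(1)-F(0)|\leq\frac{g(1)-g(0)}{\nu}+10\,\nu\eps\,\ell\left(\frac{\Lambda}{\nu^2\eps}\right).
\]
\end{lemma}
\begin{proof}
For $\theta<\theta'$, the increments of $g$ and of $h$ from $\theta$ to $\theta'$ both lie between $X(\theta)(\theta'-\theta)-\eps$ and $X(\theta')(\theta'-\theta)+\eps$. Therefore
\begin{equation}\label{eq:twopoint}
|F(\theta')-F(\theta)|\leq2\eps+(\theta'-\theta)\big(X(\theta')-X(\theta)\big).
\end{equation}
We sum this over a geometric grid. Let $d=\nu^2\eps/\Lambda$ and $T=\lceil\ln(1+1/d)/\ln(1+1/\nu)\rceil$. Choose $\eta\in(0,1/\nu]$ with $(1+\eta)^T=1+1/d$. For $l=0,\dots,T$, set
\[
y_l=(1+d)(1+\eta)^{-l},\qquad\theta_l=1+d-y_l,\qquad X_l=X(\theta_l).
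\]
Then $\theta_0=0$, $\theta_T=1$, $y_T=d$, and $\theta_l-\theta_{l-1}=\eta y_l$. Summation by parts gives
\begin{align*}
\sum_{l=1}^T(\theta_l-\theta_{l-1})(X_l-X_{l-1})
&=\eta\Big[y_TX_T-y_0X_0+\sum_{l=1}^T(\theta_l-\theta_{l-1})X_{l-1}\Big]\\
&\leq\frac1\nu\Big[d\Lambda+\sum_{l=1}^T(\theta_l-\theta_{l-1})X_{l-1}\Big]\\
&\leq\frac1\nu\Big[\nu^2\eps+g(1)-g(0)+T\eps\Big].
\end{align*}
The last step applies the subgradient inequality for $g$ on each interval. By~\eqref{eq:twopoint}, we get $|F(1)-F(0)|\leq(g(1)-g(0))/\nu+\nu\eps+3T\eps$. Since $\ln(1+1/\nu)\geq1/(2\nu)$, we have $T\leq3\nu\,\ell(1/d)$, and the lemma follows.
\end{proof}

\begin{lemma}[Revenue in terms of welfare]\label{lem:rev}
For every real $\nu\geq1$,
\[
R\leq\frac{2W}{\nu}+21\,k\nu\eps\,\ell\left(\frac{M}{\nu^2\eps}\right).
\]
\end{lemma}
\begin{proof}
Take any block $B$, and start from the world consisting of $B$ and one more zero bid. By (B), its revenue is at least $\tmu(B)-\eps$. We lower the positive bids to zero one at a time. At the end nobody pays, so the revenue is zero.

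Suppose that $t$ positive bids remain, where $1\leq t\leq k$. One of them, say $b_i$, belongs to a user with utility at most $W/t$. Replace $b_i$ by $\theta b_i$, and consider $g=u_i$, $h=G_{\{i\}}$, and $X=b_ix_i\in[0,M]$ as functions of $\theta$. By (U) and (S), $X$ is an $\eps$-subgradient of $g$ and $h$. Moreover, $h-g=\mu$ and $g(1)-g(0)\leq W/t$. Apply Lemma~\ref{lem:slope} with parameter $\nu\sqrt{k/t}\geq\nu$. Lowering this bid decreases the revenue by at most
\[
\frac{W}{\nu\sqrt{kt}}+10\,\nu\sqrt{\frac kt}\;\eps\,\ell\left(\frac{M}{\nu^2\eps}\right).
\]
Summing over $t$, and using $\sum_{t\leq k}t^{-1/2}\leq2\sqrt k$, proves the lemma.
\end{proof}

\subsection{Warmup: One Colluding User}

\begin{lemma}\label{lem:crowd}
$W\leq k(R+\eps)$.
\end{lemma}
\begin{proof}
Let $B$ be a block and $i$ a user in it. Consider the world consisting of $B$ and $T$ more users with the same value as $i$. At most $k$ bids are confirmed, so user $i$ has utility at most $kM/T$. By (B), $\tmu(B)+\tu_i(B)\leq R+kM/T+\eps$. Letting $T\to\infty$ gives $\tmu(B)+\tu_i(B)\leq R+\eps$. Summing over the users in $B$ shows that every block has welfare at most $k(R+\eps)$.
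\end{proof}

\begin{lemma}\label{lem:c1}
$W\leq170\,k^3\eps\,\ell\big(M/(k^2\eps)\big)$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:rev} with $\nu=4k$ and Lemma~\ref{lem:crowd} give $R\leq(R+\eps)/2+84k^2\eps\,\ell(M/(k^2\eps))$. Since $R$ is finite, $R\leq169k^2\eps\,\ell(M/(k^2\eps))$. Now apply Lemma~\ref{lem:crowd} again.
\end{proof}

\begin{remark}
The freedom to take $\nu$ of order $k$ matters. Lemma 4.3 of~\cite{SCW23} corresponds to $\nu=1$, and Lemma 4.5 there iterates it. If $a_r$ is the revenue lost at step $r$ of that iteration, the inequalities used give $a_r\leq a+\sum_{l<r}a_l$, where $a=8\eps+3\eps\log(M/\eps)$. As far as we can see, this yields $a_r\leq2^ra$ rather than the stated $a_r\leq(r+1)a$. Our proof does not use that step. It confirms the revenue and welfare bounds of~\cite{SCW23} up to constant factors.
\end{remark}

Without randomness, a single bid has much less influence.

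\begin{theorem}\label{thm:det}
A deterministic TFM that satisfies $\eps$-UIC, and $\eps$-SCP against one user, has miner revenue at most $(6k+1)\eps$ and social welfare at most $k(6k+2)\eps$.
\end{theorem}
\begin{proof}
We follow the proof of Lemma~\ref{lem:rev}, but lower the bids in the original mechanism with fixed labels. Then $X$ takes only the values $0$ and $b_i$. If $X(0)=X(1)$, the revenue changes by at most $2\eps$, by~\eqref{eq:twopoint}. Otherwise, since $[0,1]$ is connected, there are arbitrarily close points $\theta,\theta'$ with $X(\theta)=X(0)$ and $X(\theta')=X(1)$. Applying~\eqref{eq:twopoint} to the pairs $\{0,\theta\}$, $\{\theta,\theta'\}$, and $\{\theta',1\}$ bounds the change by $6\eps$. Hence $R\leq(6k+1)\eps$, and Lemma~\ref{lem:crowd} bounds the welfare.
\end{proof}

\subsection{Larger Coalitions}

In this subsection, assume $c\geq4$. Let $s=\lfloor c/2\rfloor\geq2$ and $m=\lceil k/s\rceil$. A {\it padded world} has $(m+1)s$ ordinary users with arbitrary values, and one more user with value zero. A {\it group} is a set of $s$ ordinary users. Let $V\leq sM$ be the supremum of $u_C(\bids)$ over all padded worlds $\bids$ and all groups $C$.

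We first show that a group gains almost nothing when its competitors have the highest possible value.

\begin{lemma}\label{lem:base}
Let $C$ be a group in a padded world $\bids$. If all ordinary users outside $C$ have value $M$, then $u_C(\bids)\leq3\eps$.
\end{lemma}
\begin{proof}
Let $R_0$ be the largest revenue of a block in which every bid equals $M$. The world $\bids$ contains a zero bid and $ms\geq k$ bids of $M$. By (B), $\mu(\bids)\geq R_0-\eps$.

Let $T\geq(m+1)s$. Let $\bids'$ consist of the users in $C$, with their values from $\bids$, and $T-s$ users with value $M$. Let $\bids''$ be obtained from $\bids'$ by raising the values in $C$ to $M$. Every honest block of $\bids$ can be built from bids of $\bids'$ and a zero bid. Averaging (B) over this block, and then using (S), we get
\[
G_C(\bids)\leq G_C(\bids')+\eps\leq G_C(\bids'')+2\eps\leq R_0+\frac{skM}{T}+2\eps.
\]
The last step holds because $\bids''$ consists of $T$ bids of $M$. Let $T\to\infty$ and subtract $\mu(\bids)$.
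\end{proof}

\begin{lemma}\label{lem:group}
$V\leq6\eps+R/m+40\,m^2\eps\,\ell\big(sM/(m^2\eps)\big)$.
\end{lemma}
\begin{proof}
Fix a padded world and a group $C$. Split the other ordinary users into $m$ groups, and raise their values to $M$, one group at a time. All worlds along the way are padded.

Consider the step in which the group $A$ is raised. Move each value $b_i$, $i\in A$, along the path $b_i+\theta(M-b_i)$. As functions of $\theta$, let
\[
g=G_A,\qquad h=G_{A\cup C},\qquad X=\sum_{i\in A}(M-b_i)x_i\in[0,sM].
\]
Since $|A\cup C|\leq c$, inequality (S) shows that $X$ is an $\eps$-subgradient of both $g$ and $h$. We have $h-g=u_C$. Also, $g(1)-g(0)\leq V+\Delta_A$, where $\Delta_A$ is the change in revenue during this step. By Lemma~\ref{lem:slope} with $\nu=2m$, the step changes $u_C$ by at most
\[
\frac{V+\Delta_A}{2m}+20\,m\eps\,\ell\left(\frac{sM}{m^2\eps}\right).
\]
The terms $\Delta_A$ telescope, so their sum is at most $R$. After the last step, $u_C\leq3\eps$ by Lemma~\ref{lem:base}. Taking the supremum over the starting point gives
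\[
V\leq3\eps+\frac V2+\frac{R}{2m}+20\,m^2\eps\,\ell\left(\frac{sM}{m^2\eps}\right),
\]
which is the claim.
\end{proof}

It remains to pass from padded worlds to worlds of any size.

\begin{lemma}\label{lem:welfare}
$W\leq4R+96\,m^3\eps\,\ell\big(sM/(m^2\eps)\big)$.
\end{lemma}
\begin{proof}
Let $\bids$ be a world with $n\geq1$ users, and let $B$ be its random honest block. Let $B^+$ be the padded world obtained from $B$ by adding zero bids. Some user $i$ has $u_i(\bids)\leq\SW(\bids)/n$. Every honest block of $B^+$ consists of bids of $\bids$ and zero bids. Applying (B) in the world $\bids$ to the set $\{i\}$ therefore gives
\begin{equation}\label{eq:pad}
\mu(B^+)\leq\mu(\bids)+\SW(\bids)/n+\eps .
\end{equation}
Put $q=\lceil\min\{n,k\}/s\rceil\leq m$. Split the users of $B$ into sets $C_1,\dots,C_q$ of size at most $s$, some possibly empty. Each $C_l$ lies in a group of $B^+$, so (B) in the world $B^+$ gives $\tG_{C_l}(B)\leq\mu(B^+)+V+\eps$. Hence the welfare of the block $B$ is
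\[
\sum_{l=1}^q\tG_{C_l}(B)-(q-1)\tmu(B)\leq q(V+\eps)+R+(q-1)\big(\mu(B^+)-\tmu(B)\big).
\]
Take expectations, and use~\eqref{eq:pad} and $\E[\tmu(B)]=\mu(\bids)$. This gives
\[
\SW(\bids)\leq m(V+2\eps)+R+\frac{q-1}{n}\,\SW(\bids).
\]
Since $q-1<n/s\leq n/2$, we obtain $\SW(\bids)\leq2m(V+2\eps)+2R$. Now apply Lemma~\ref{lem:group}.
\end{proof}

\subsection{Completing the Proof of the First Part of Theorem~\ref{thm:main}}

Let $\Psi(a)=a\,\ell(kM/a)$. This function is increasing, and $\Psi(ta)\leq t\Psi(a)$ for $t\geq1$. Put
\[
Q=k\eps\,(1+k/c^{3/2})^2\geq\eps\,(k+k^3/c^3).
\]
We claim that $W=O(\Psi(Q))$. Let $c'=\min\{c,k\}$.

If $c'\leq3$, then $k^3\eps\leq27Q$. Lemma~\ref{lem:c1} gives $W\leq170\,\Psi(k^3\eps)=O(\Psi(Q))$.

If $c'\geq4$, apply Lemma~\ref{lem:welfare} with $c'$ in place of $c$. Then $ms\leq2k$ and $m\leq6k/c'$, so $m^3\eps\leq216Q$. Using $\ell(2y)\leq2\ell(y)$, we get $W\leq4R+192\,\Psi(m^3\eps)$. Lemma~\ref{lem:rev} with $\nu=16$ gives $4R\leq W/2+O(\Psi(k\eps))$. The claim follows.

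\paragraph{Social welfare.}
Let $y=M/(N^2\eps)$, so that $L=\ln(1+y)$. If $y\leq1$, then $y\leq2L$, and so $W\leq kM\leq2kN^2\eps L$. If $y>1$, then $N<\sqrt{M/\eps}$, which forces $N=1+k/c^{3/2}$ and $Q=kN^2\eps$. In this case $\ell(y)\leq2L$, and the claim gives $W=O(kN^2\eps L)$.

\paragraph{Miner revenue.}
If $M\leq\eps$, then $N\leq2$ and $y\leq1$, so $R\leq kM\leq4kN\eps L$. If $M>\eps$, then $N\leq2\sqrt{M/\eps}$. Hence $y\geq1/4$ and $\ell(y)=O(L)$. Lemma~\ref{lem:rev} with $\nu=N$ gives $R\leq2W/N+O(kN\eps L)=O(kN\eps L)$. \qed

\section{Achieving Optimal Welfare and Revenue: Ladder Auction}\label{sec:lower}

We now prove the second part of Theorem~\ref{thm:main}.

\subsection{The Mechanism}

Let $\tau=(N-1)/k$, so that $\tau\leq c^{-3/2}$. Let $\lambda=\eps/4$ and $\delta=\lambda N^2$. On $[0,M]$, define
\[
\sigma(w)=\begin{cases}0,&w<M/2,\\[2pt]\dfrac{\lambda}{M-w+\delta},&w\geq M/2,\end{cases}
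\qquad\qquad S(b)=\int_0^b\sigma(w)\,dw .
\]
The function $\sigma$ is non-decreasing and at most $1/N^2$. For integers $j\geq0$, define
\[
\alpha_j=(1+\tau j)^2,\quad\beta_j=(\tau j)^2,\quad f_j=\alpha_j-\beta_j,\quad g_j=c(\beta_{j+1}-\beta_j),\quad r_j=f_j+g_j .
\]
All five sequences are non-negative and non-decreasing, and $\beta_j+r_j=\alpha_j+g_j$. In the mechanism, $\alpha_j$ scales the confirmation probability, $\beta_j$ the users' utility, and $r_j$ the miner revenue.

\begin{mdframed}
\begin{center}{\bf Ladder Auction} (plain model)\end{center}
\noindent{\bf Parameters:} the block size $k$, the coalition size $c$, the value bound $M$, and the slack $\eps$.

\noindent{\bf Input:} a bid vector. Any bid above $M$ is treated as $M$.

\noindent{\bf Mechanism:}
\begin{itemize}[leftmargin=5mm,itemsep=1pt]
\item {\it Inclusion rule.} Include the $k$ highest bids, or all bids if there are fewer.
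\item {\it Confirmation rule.} Pad the block with zeros to $k$ entries and sort it as $b_0\leq\dots\leq b_{k-1}$, breaking ties arbitrarily. Call $j$ the {\it height} of $b_j$. Confirm $b_j$ with probability
\[x_j=\alpha_j\,\sigma(b_j).\]
\item {\it Payment rule.} Let $J(w)=|\{j:b_j\leq w\}|$. If $b_j$ is confirmed, it pays $p_j/x_j$, where
\[p_j=b_jx_j-\int_0^{b_j}\beta_{J(w)}\,\sigma(w)\,dw.\]
\item {\it Miner revenue rule.} If $b_j$ is confirmed, the miner receives $r_jS(b_j)/x_j$ out of its payment.
\end{itemize}
\end{mdframed}

\begin{theorem}\label{thm:ladder}
The ladder auction is a valid TFM. It satisfies $\eps$-UIC, strict MIC, and $\eps$-SCP against $c$ users. If there are $\lceil k/2\rceil$ users, each with value $M$, then its expected social welfare is at least $kN^2\eps L/32$ and its expected miner revenue is at least $kN\eps L/16$.
\end{theorem}

\paragraph{Proof intuition.}
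Every utility is an integral over price levels $w$, and the integrand depends mainly on the number $J(w)$ of slots at or below $w$. We can therefore compare a deviation with honest behavior level by level. The term $g_j$ of the revenue compensates the miner for the harm that one more bid does to $c$ colluding users. The term $f_j$ is charged as in a first-price auction and is passed on to the miner, so a coalition gains nothing by underbidding. The only profitable move for a coalition is a small overbid, which gains at most $\eps/c$ per user.

\subsection{Detailed Proof}

\begin{lemma}\label{lem:calc}
For every $j\geq0$ and all $v,b\in[0,M]$:
\begin{enumerate}[leftmargin=8mm,itemsep=1pt]
\item[{\rm (a)}] $(\alpha_j+g_j)\,S(b)\leq\alpha_j\,b\,\sigma(b)$.
\item[{\rm (b)}] If $v<b$, then $\int_v^b\big[(\alpha_j+g_j)\sigma(w)-\alpha_j\sigma(b)\big]\,dw\leq\eps/c$.
\item[{\rm (c)}] If $b<v$, then $\int_b^v\big[\alpha_j\sigma(b)-\beta_j\sigma(w)\big]\,dw\leq\eps$.
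\end{enumerate}
\end{lemma}
\begin{proof}
We have $g_j=c\tau(2\tau j+\tau)$ and $f_j=1+2\tau j$. Since $\tau\leq1$ and $c\tau\leq1$,
\[
g_j\leq\alpha_j,\qquad g_j^2\leq4c^2\tau^2\alpha_j,\qquad f_j^2\leq4\alpha_j .
\]
All three claims are immediate if $b<M/2$, so assume $b\geq M/2$. Then $S(b)\leq(b-M/2)\sigma(b)\leq b\sigma(b)/2$, which proves (a).

Let $\Delta=M-b+\delta$, so that $\sigma(b)=\lambda/\Delta$. Write $z^+=\max\{z,0\}$. For (b), substitute $w=b-z\Delta$. The integral is at most
\[
\lambda\int_0^\infty\left(\frac{\alpha_j+g_j}{1+z}-\alpha_j\right)^{+}dz\leq\frac{\lambda g_j^2}{\alpha_j}\leq4\lambda c^2\tau^2\leq\frac\eps c,
\]
because the integrand is at most $g_j$ and vanishes for $z\geq g_j/\alpha_j$. For (c), substitute $w=b+z\Delta$. The integral is at most
\[
\lambda\int_0^1\left(\alpha_j-\frac{\beta_j}{1-z}\right)^{+}dz\leq\frac{\lambda f_j^2}{\alpha_j}\leq4\lambda=\eps,
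\]
because the integrand is at most $f_j$ and vanishes for $z\geq f_j/\alpha_j$.
\end{proof}

We now prove Theorem~\ref{thm:ladder}. We use repeatedly that $J(w)\leq j$ if $w<b_j$, and $J(w)>j$ otherwise.

\paragraph{Validity.}
We have $x_j\leq\alpha_k/N^2=1$, and zero entries are never confirmed. By Lemma~\ref{lem:calc}(a),
\[
b_jx_j\geq p_j\geq\alpha_jb_j\sigma(b_j)-\beta_jS(b_j)\geq r_jS(b_j)\geq0 .
\]
So in every outcome, a confirmed bid pays at most its amount, and the miner receives at most what is paid.

\paragraph{Utilities.}
If the entry at height $j$ has true value $v$, its expected contribution to its owner's utility is
\begin{equation}\label{eq:util}
\int_0^{b_j}\beta_{J(w)}\sigma(w)\,dw+(v-b_j)\,\alpha_j\sigma(b_j).
\end{equation}
The expected revenue is
\begin{equation}\label{eq:rev}
\sum_{j=0}^{k-1}r_jS(b_j)=\int_0^M\Phi(J(w))\,\sigma(w)\,dw,\qquad\text{where }\Phi(J)=\sum_{j=J}^{k-1}r_j .
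\end{equation}
In the incentive proofs, we treat the bids of non-strategic users as their values. Under honest behavior, $J$ equals
\[
J^*(w)=\big(k-|\{\text{users with value}>w\}|\big)^+ .
\]
A user with value $v$ then has utility $\int_0^v\beta_{J^*(w)}\sigma(w)\,dw$. This formula also covers a user who is not included, since in that case $J^*(w)=0$ for all $w<v$. It suffices to consider deterministic deviations and a fixed resolution of ties.

\paragraph{UIC.}
Consider a strategic user with value $v$. Its fake bids contribute at most zero to its utility. So we may assume that its real bid $b$ is included, at some height $j$, and it suffices to bound~\eqref{eq:util}. For $w<\min\{b,v\}$ we have $J(w)\leq J^*(w)$, because the real bid still exceeds $w$ and fake bids can only lower $J(w)$.

If $b\geq v$, the gain is therefore at most $\int_v^b[\beta_{J(w)}\sigma(w)-\alpha_j\sigma(b)]\,dw\leq0$.

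If $b<v$, let $w\in[b,v)$, and let $n(w)$ be the number of other users with value above $w$. All of them are included above height $j$. Hence $j\leq k-1-n(w)=J^*(w)$. The gain is at most $\int_b^v[\alpha_j\sigma(b)-\beta_j\sigma(w)]\,dw$, which is at most $\eps$ by Lemma~\ref{lem:calc}(c).

\paragraph{MIC and SCP.}
Consider the miner together with a set $C$ of at most $c$ users. The case $C=\emptyset$ will give MIC. Fix any block that the coalition can build. Let $v_j$ be the true value of the entry at height $j$, where fake bids and padding have value zero. Let $K$ be the set of heights of the coalition's own bids, real or fake. Then $v_j=b_j$ for $j\notin K$.

For integers $0\leq J\leq k$ and $0\leq D\leq c$, define
\[
H(J,D)=\Phi(J)+D\beta_J .
\]
This is non-decreasing in $D$. For $J<k$, the choice of $g_J$ gives
\begin{equation}\label{eq:H}
0\leq f_J\leq H(J,D)-H(J+1,D)\leq r_J .
\end{equation}
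Let $D^*(w)$ be the number of users in $C$ with value above $w$. By~\eqref{eq:util} and~\eqref{eq:rev}, the coalition's honest utility is
\[
\int_0^MH\big(J^*(w),D^*(w)\big)\,\sigma(w)\,dw .
\]

Now fix a level $w\in[0,M]$. Write $J=J(w)$ and $D=|\{j\in K:v_j>w\}|\leq D^*(w)$. The heights that overbid and underbid across $w$ are, respectively,
\[
O=\{j\in K:v_j\leq w<b_j\},\qquad U=\{j\in K:b_j\leq w<v_j\}.
\]
Let $o=|O|$ and $d=|U|$. Exactly $D+o-d$ of the coalition's bids in the block exceed $w$. By~\eqref{eq:util} and~\eqref{eq:rev}, the utility of the deviation is $\int_0^MI(w)\,dw$, where
\[
I(w)=\big[H(J,D)+(o-d)\beta_J\big]\sigma(w)+\sum_{j\in U}\alpha_j\sigma(b_j)-\sum_{j\in O}\alpha_j\sigma(b_j).
\]
We bound the bracket in two steps.

First, the number of entries with true value at most $w$ is $J-d+o$. This number is at least $J^*(w)$, since the remaining entries are transactions of distinct users with value above $w$. By the monotonicity of $H$,
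\[
H(J-d+o,D)\leq H\big(J^*(w),D^*(w)\big).
\]

Second, $O\subseteq\{J,\dots,k-1\}$ and $U\subseteq\{0,\dots,J-1\}$. Compare both $H(J,D)$ and $H(J-d+o,D)$ with $H(J-d,D)$, using~\eqref{eq:H}. Since $r$ and $f$ are non-decreasing,
\[
H(J,D)-H(J-d+o,D)\leq\sum_{l=J-d}^{J-d+o-1}r_l-\sum_{l=J-d}^{J-1}f_l\leq\sum_{j\in O}r_j-\sum_{j\in U}f_j .
\]
Likewise, $(o-d)\beta_J\leq\sum_{j\in O}\beta_j-\sum_{j\in U}\beta_j$.

Combining these bounds with $r_j+\beta_j=\alpha_j+g_j$ and $f_j+\beta_j=\alpha_j$, we get
\begin{align*}
I(w)-H\big(J^*(w),D^*(w)\big)\sigma(w)\leq{}&\sum_{j\in O}\big[(\alpha_j+g_j)\sigma(w)-\alpha_j\sigma(b_j)\big]\\
&+\sum_{j\in U}\alpha_j\big[\sigma(b_j)-\sigma(w)\big].
\end{align*}
The last sum is at most zero, because $\sigma$ is non-decreasing. Integrating over $w$, the coalition gains at most
\[
\sum_{j\in K:\ v_j<b_j}\ \int_{v_j}^{b_j}\big[(\alpha_j+g_j)\sigma(w)-\alpha_j\sigma(b_j)\big]\,dw .
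\]
A fake bid has $v_j=0$, so its term is at most zero by Lemma~\ref{lem:calc}(a). Each real bid contributes at most $\eps/c$ by Lemma~\ref{lem:calc}(b). The total gain is therefore at most $|C|\,\eps/c$. This proves strict MIC and $\eps$-SCP.

\paragraph{Welfare and revenue.}
Suppose that there are $t=\lceil k/2\rceil$ users, each with value $M$. Then $J(w)=j_0:=\lfloor k/2\rfloor$ for all $w<M$, and the users occupy the heights $j_0,\dots,k-1$. Each user has utility $\beta_{j_0}S(M)$, and the revenue is at least $tf_{j_0}S(M)$. So the welfare is at least $t\alpha_{j_0}S(M)$.

Since $\tau\leq1$, we have $1+\tau j_0\geq N/2$. Hence $f_{j_0}\geq N/2$ and $\alpha_{j_0}\geq N^2/4$. Finally,
\[
S(M)=\lambda\ln\left(1+\frac{M}{2\delta}\right)=\frac\eps4\ln\left(1+\frac{2M}{N^2\eps}\right)\geq\frac{\eps L}{4}.
\]
The revenue is thus at least $kN\eps L/16$, and the welfare is at least $kN^2\eps L/32$. This completes the proofs of Theorem~\ref{thm:ladder} and Theorem~\ref{thm:main}. \qed

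\begin{thebibliography}{CSZZ22}

\bibitem[BBC21]{BBC21}
Santiago Balseiro, Omar Besbes, and Francisco Castro.
Mechanism design under approximate incentive compatibility.
arXiv:2103.03403, 2021.

\bibitem[CRS24]{CRS24}
Hao Chung, Tim Roughgarden, and Elaine Shi.
Collusion-resilience in transaction fee mechanism design.
In {\em EC}, 2024. arXiv:2402.09321.

\bibitem[CS23]{CS23}
Hao Chung and Elaine Shi.
Foundations of transaction fee mechanism design.
In {\em SODA}, 2023. arXiv:2111.03151.

\bibitem[CSZZ22]{CSZZ22}
Xi Chen, David Simchi-Levi, Zishuo Zhao, and Yuan Zhou.
Bayesian mechanism design for blockchain transaction fee allocation.
arXiv:2209.13099, 2022.

\bibitem[EOS07]{EOS07}
Benjamin Edelman, Michael Ostrovsky, and Michael Schwarz.
Internet advertising and the generalized second-price auction: Selling billions of dollars worth of keywords.
{\em American Economic Review}, 97(1), 2007.

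\bibitem[FGR24]{FGR24}
Matheus V.~X. Ferreira, Yotam Gafni, and Max Resnick.
Incentive-compatible collusion-resistance via posted prices.
arXiv:2412.20853, 2024.

\bibitem[GH05]{GH05}
Andrew V. Goldberg and Jason D. Hartline.
Collusion-resistant mechanisms for single-parameter agents.
In {\em SODA}, 2005.

\bibitem[GTW24]{GTW24}
Aadityan Ganesh, Clayton Thomas, and S.~Matthew Weinberg.
Revisiting the primitives of transaction fee mechanism design.
In {\em EC}, 2024. arXiv:2410.07566.

\bibitem[GY24]{GY24}
Yotam Gafni and Aviv Yaish.
Barriers to collusion-resistant transaction fee mechanisms.
In {\em EC}, 2024. arXiv:2402.08564.

\bibitem[Mye81]{Mye81}
Roger B. Myerson.
Optimal auction design.
{\em Mathematics of Operations Research}, 6(1), 1981.

\bibitem[Rou21]{Rou21}
Tim Roughgarden.
Transaction fee mechanism design.
In {\em EC}, 2021.

\bibitem[SCW23]{SCW23}
Elaine Shi, Hao Chung, and Ke Wu.
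What can cryptography do for decentralized mechanism design?
In {\em ITCS}, 2023. Full version: arXiv:2209.14462.

\bibitem[Var07]{Var07}
Hal R. Varian.
Position auctions.
{\em International Journal of Industrial Organization}, 25(6), 2007.

\bibitem[WSC24]{WSC24}
Ke Wu, Elaine Shi, and Hao Chung.
Maximizing miner revenue in transaction fee mechanism design.
In {\em ITCS}, 2024. arXiv:2302.12895.

\bibitem[ZPW26]{ZPW26}
Forest Zhang, Elain Park, and Ke Wu.
Beyond incentive compatibility: Rational harm-proof transaction fee mechanisms.
arXiv:2609.32005, 2026.

\end{thebibliography}

\end{document}
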